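\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\BCL}[1]{\mathbf{r}\text{-}\mathbf{BCL}(#1)_\om}
\newcommand{\CL}[1]{\mathbf{r}\text{-}\mathbf{CL}(#1)_\om}

\title{On the Wadge Degrees of $\om$-Languages of Petri Nets:\\
A Short Proof with Three Blind Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, due to Finkel and published in journal form by Finkel and Skrzypczak, that non-deterministic Petri nets and non-deterministic Turing machines accept $\om$-languages of exactly the same Wadge degrees. The proof starts directly from an effective analytic set. It uses neither determinacy nor the structure theory of the Wadge hierarchy, and it treats Borel and non-Borel sets alike. It needs three blind counters instead of four. The same construction gives the corresponding theorem for real-time one-counter automata, on which the earlier proof relied.
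\end{abstract}

\section{Introduction}

Since B\"uchi's work on automata reading infinite words, many kinds of machines have been compared through the topological complexity of the $\om$-languages they accept; see \cite{Sta97}. The Borel hierarchy gives a first measure of this complexity, and the Wadge degrees \cite{Wad83} give a much finer one. Wagner \cite{Wag79} described the degrees of the regular $\om$-languages. At the other extreme, non-deterministic Turing machines accept all effective analytic sets \cite{CG78,Sta97}, and Finkel \cite{Fin06} showed that real-time B\"uchi automata with one counter and zero tests already reach the degrees of these sets.

Petri nets, whose infinite behaviour was first studied by Valk \cite{Val83}, correspond to automata with blind counters, that is, counters which cannot be tested for zero. Finkel \cite{Fin20} proved that four blind counters also reach all Wadge degrees of effective analytic sets. This is the main theorem of the paper of Finkel and Skrzypczak \cite{FS21}, which leaves open the case of fewer counters. Skrzypczak \cite{Skr18} obtained a $\mathbf{\Si}^1_1$-complete $\om$-language with one blind counter.

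To our knowledge, the only proof of the theorem so far is the one in \cite{Fin20,FS21}. It rests on a chain of simulations. A Turing machine is replaced by a two-counter automaton, then by a real-time eight-counter automaton, then by a real-time one-counter automaton \cite{Fin06}, and finally by an automaton with four blind counters. Preservation of the Wadge degree is then checked separately for finite degrees, non-self-dual Borel sets, self-dual Borel sets and non-Borel sets. This uses the theory of Wadge and Duparc \cite{Wad83,Dup01}, which depends on Borel determinacy, together with lemmas from \cite{Fin06,Fin13}.

In the present paper we replace this argument by three elementary steps.
\begin{enumerate}
\item A fixed four-state automaton with one blind counter recognises whether a suitably coded linear order is ill-founded.
\item Given an effective analytic set $L$, a \emph{deterministic} two-counter program computes from $x$ the code of an order that is ill-founded exactly when $x\in L$. Our automaton reads the list of instructions executed by this program and checks it with two more blind counters. As the list is the input, working in real time costs nothing.
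\item An incorrect list is accepted or rejected outright at its first error. Iterating the boundary operation shows that either this does not affect the Wadge degree, or $L$ has the degree of a regular $\om$-language.
\end{enumerate}
The outside results needed are the tree normal form of effective analytic sets and Minsky's simulation of a tape by two counters.

Several ideas are borrowed. The plan of coding the input and showing by a Wadge game that incorrect codes do no harm is Finkel's \cite{Fin06,Fin20}. Using a blind counter as a position in a linear order, tested by decrements followed by increments, is Skrzypczak's idea \cite{Skr18}. We apply it to the classical coding of an order by insertion positions, as in the Lehmer code of a permutation, which removes his binary tree and fast-growing scaling functions. Letting a net expose a false zero test is a standard technique; see Jan\v{c}ar \cite{Jan95}. Iterated boundaries go back to Hausdorff, and Lemmas~\ref{lem:compare} and~\ref{lem:regular} are classical in substance \cite{Wad83,Wag79,Sel98}. We prove everything we use from these sources.

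Sections~\ref{sec:basic} and~\ref{sec:hier} fix the definitions, and Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:undec} draws a consequence for decision problems, and Section~\ref{sec:concl} concludes.

\section{Basic notions}\label{sec:basic}

Alphabets are finite and non-empty, and $\epsilon$ is the empty word. We write $u\sqsubseteq x$ when $u$ is a prefix of $x$, and then call $x$ an \emph{extension} of $u$. For $A\subseteq X^\om$ and $u\in X^\star$, the complement of $A$ is $A^-$, its characteristic function is $\chi_A$, and $A_u=\{z\mid uz\in A\}$.

\subsection{Counter automata}

A \emph{real-time $k$-counter B\"uchi automaton} is a non-deterministic finite automaton with $k$ counters, which range over $\N$ and start at $0$. Each transition reads one letter, may test counters for zero, and changes each counter by $-1$, $0$ or $1$. A transition that would make a counter negative cannot be taken. The language $\lang(\Aa)$ of an automaton $\Aa$ consists of the $\om$-words having a run that visits accepting states infinitely often. The counters are \emph{blind} if there are no zero tests.

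As in \cite{FS21}, the class of languages of these automata is written $\CL{k}$, and $\BCL{k}$ when the counters are blind. An automaton with $k$ blind counters is a labelled Petri net with one place for each state and one for each counter.

\subsection{Two-counter programs}

A \emph{two-counter program} with input alphabet $\Si$ and output alphabet $\Gamma$ is a finite directed graph with an initial state and labelled edges. The edges leaving each state take one of four forms, where $j\in\{1,2\}$:
\begin{itemize}
\item one edge $\mathsf{inc}_j$, which increments counter $j$;
\item an edge $\mathsf{dec}_j$, which requires counter $j$ to be positive and decrements it, and an edge $\mathsf{zero}_j$, which requires counter $j$ to be zero;
\item for each $\sigma\in\Si$, one edge $\mathsf{read}(\sigma)$, which consumes the next input letter if it is $\sigma$;
\item one edge $\mathsf{write}(\gamma)$, which outputs a letter $\gamma\in\Gamma$.
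\end{itemize}
The counters start at $0$, so each input $x\in\Si^\om$ determines exactly one infinite computation.

By Minsky's theorem \cite{Min61}, \cite[Section~7.8]{HU79}, the work tape of a deterministic Turing machine can be replaced by two counters. The simulation does not affect input and output instructions. Thus, for every deterministic Turing machine with one-way input and output that never halts, some two-counter program performs the same reads and writes on every input.

\section{Hierarchies in Cantor space}\label{sec:hier}

\subsection{Effective analytic sets}

The space $X^\om$ carries the Cantor topology, in which it is compact and the sets $uX^\om$ form a clopen basis. A \emph{tree} is a prefix-closed subset of $\N^\star$. A set $L\subseteq\Si^\om$ is \emph{effective analytic}, or $\Si^1_1$, if there are trees $T_x$, for $x\in\Si^\om$, such that a single algorithm with oracle $x$ decides membership in $T_x$, and
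\[
x\in L\iff T_x\text{ has an infinite branch.}
\]
This is the usual normal form \cite[Section~4A]{Mos80}. The $\Si^1_1$ sets are exactly the $\om$-languages of non-deterministic B\"uchi Turing machines \cite{CG78,Sta97}. In particular they include all $\om$-languages of counter automata and of Petri nets.

\subsection{Wadge hierarchy}

Let $A\subseteq X^\om$ and $B\subseteq Y^\om$. We write $A\leq_W B$ if $A=f^{-1}(B)$ for a continuous $f\colon X^\om\to Y^\om$, and $A\equiv_W B$ if also $B\leq_W A$. The classes of $\equiv_W$ are the \emph{Wadge degrees}.

In each round of the game $W(A,B)$, Player~1 writes a letter of $X$, and then Player~2 writes a letter of $Y$ or skips. If they produce $x$ and $y$, Player~2 wins when $y$ is infinite and $\chi_A(x)=\chi_B(y)$. A winning strategy for her defines a continuous map $x\mapsto y$, and so shows that $A\leq_W B$. Once the players have written $u$ and $v$, the rest of the game is $W(A_u,B_v)$.

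\section{Wadge degrees of $\om$-languages of Petri nets}\label{sec:main}

Our aim is the following statement.

\begin{theorem}\label{thm:main}
Every $\Si^1_1$ set is Wadge equivalent to an $\om$-language in $\BCL{3}$ and to an $\om$-language in $\CL{1}$. Hence the following classes have the same Wadge degrees: $\BCL{k}$ for each $k\geq3$, $\CL{1}$, the $\om$-languages of Petri nets, and the $\om$-languages of Turing machines.
\end{theorem}

The case $k=4$ is the theorem of \cite{Fin20,FS21}, including its extension to non-Borel sets.

\subsection{Linear orders and one blind counter}

Let $\prec$ be a strict linear order on $\N$ whose greatest element is $0$. It is \emph{ill-founded} if it has an infinite descending sequence. For $k\leq n$, let
\[
r_n(k)=|\{j\leq n\mid j\prec k\}|
\]
be the position of $k$ when $\{0,\dots,n\}$ is sorted by $\prec$. Let $p_n=r_n(n)$ be the position at which $n$ is inserted. This insertion shifts the positions from $p_n$ onwards, so for $k<n$,
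\begin{equation}\label{eq:shift}
r_n(k)=\begin{cases}
r_{n-1}(k)+1&\text{if }r_{n-1}(k)\geq p_n,\\
r_{n-1}(k)&\text{otherwise.}
\end{cases}
\end{equation}
We code the order over $\Gamma=\{a,b,\sharp\}$ by
\[
\code(\prec)=\sharp\,a^{p_1}b^{p_1+1}\,\sharp\,a^{p_2}b^{p_2+1}\,\sharp\,a^{p_3}b^{p_3+1}\cdots
\]
and call $a^{p_n}b^{p_n+1}$ the $n$th \emph{block}.

The automaton $\Dd$ has one blind counter and is always in one of two modes, \emph{on} or \emph{off}. In mode \emph{on} it decrements on $a$ and increments on $b$. In mode \emph{off} it ignores these letters. On each $\sharp$ it chooses its mode freely, and it may also decrement the counter, a move we call a \emph{drop}. The state records the mode and whether the last move was a drop, and it is accepting if it was. The initial state is \emph{off} and not accepting. On every word, $\Dd$ has an \emph{idle run} which stays in this state.

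\begin{lemma}\label{lem:order}
The automaton $\Dd$ accepts $\code(\prec)$ if and only if $\prec$ is ill-founded.
\end{lemma}

\begin{proof}
A block raises the counter by at most $1$. So after $n$ blocks its value is $r_n(k)$ for a unique $k\leq n$, which we call the \emph{pointer}. Initially the pointer is $0$. A drop at this stage moves it to its immediate $\prec$-predecessor in $\{0,\dots,n\}$, and is possible exactly when that predecessor exists.

Suppose the $n$th block is entered with value $c=r_{n-1}(k)$. Mode \emph{off} leaves the value $c$. Mode \emph{on} gets through the block exactly when $c\geq p_n$, and then leaves $c+1$. By \eqref{eq:shift}, the largest value obtainable is $r_n(k)$. Thus a block never moves the pointer up, and a suitable choice of mode keeps it in place.

In an accepting run the pointer therefore never moves up and infinitely often moves down, so $\prec$ is ill-founded.

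Conversely, let $k_0\succ k_1\succ\cdots$, and put $I=\{k\mid k\succ k_i\text{ for some }i\}$. This set contains $0$, is upward closed, and has no least element. Consider the run that keeps the pointer in place on every block, and drops whenever the predecessor of the pointer exists and lies in $I$. Its pointer stays in $I$. Suppose the pointer eventually rested at $k$, and take $j\in I$ with $j\prec k$. For $n\geq\max(j,k)$, the predecessor of $k$ in $\{0,\dots,n\}$ is $\succeq j$ and so lies in $I$, which forces another drop. Hence the run drops infinitely often.
\end{proof}

\subsection{Checking a computation with two more counters}

\begin{lemma}\label{lem:sim}
Let $L\subseteq\Si^\om$ be $\Si^1_1$. There are an alphabet $E$, a continuous injection $h\colon\Si^\om\to E^\om$, and real-time B\"uchi automata $\Bb$, with three blind counters, and $\Aa$, with one counter, such that both $L'=\lang(\Bb)$ and $L'=\lang(\Aa)$ satisfy:
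\begin{enumerate}
\item[(a)] $h^{-1}(L')=L$;
\item[(b)] $\chi_{L'}$ is constant near each point outside $h(\Si^\om)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The order.} Take trees $T_x$ for $L$. Adding all sequences of length at most $1$ creates no infinite branch, so we may assume that $T_x$ is infinite. List it without repetition as $t_0=\epsilon,t_1,t_2,\dots$, following a fixed recursive enumeration of $\N^\star$. Put $i\prec_x j$ if $t_i$ properly extends $t_j$, or is smaller at the first place where they differ. This is the Kleene--Brouwer order, and $0$ is its greatest element.

An infinite branch gives a descending sequence. Conversely, along a descending sequence of nodes the first entries eventually exist and stabilise, then the second entries do, and so on; the limits form a branch. By Lemma~\ref{lem:order}, the word $g(x)=\code(\prec_x)$ therefore satisfies
\begin{equation}\label{eq:red}
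x\in L\iff g(x)\in\lang(\Dd).
\end{equation}

\emph{The coding $h$.} The numbers $p_n$ are computable from $x$. So a deterministic Turing machine can write $g(x)$ while reading $x$, storing the letters read on its work tape. We make it read at least one new letter before each block, so that it reads all of $x$. Let $\Mm$ be an equivalent two-counter program, let $E$ be its set of edges, and let $h(x)\in E^\om$ be its computation on $x$.

The $\mathsf{read}$ edges of $h(x)$ spell $x$, and its $\mathsf{write}$ edges spell $g(x)$. Hence $h$ is injective. It is continuous because $n$ steps depend on at most $n$ input letters.

Call a finite or infinite word over $E$ \emph{legal} if it is a path from the initial state that meets the requirements of all its $\mathsf{dec}$ and $\mathsf{zero}$ edges. A legal $\om$-word is the computation on any input that begins with the letters it reads. So $h(\Si^\om)$ is the set of legal $\om$-words, and every other $\om$-word has a shortest illegal prefix.

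\emph{The automaton $\Bb$.} Its states are the pairs of a state of $\Mm$ and a state of $\Dd$, together with an accepting sink $\top$ which reads every letter. It starts in the pair of initial states, and a pair is accepting when its second component is. From a pair, $\Bb$ can read only an edge $e$ that leaves the current state of $\Mm$. It follows $e$ and acts as follows.
\begin{itemize}
\item On $\mathsf{inc}_j$ or $\mathsf{dec}_j$, it increments or decrements counter $j$.
\item On $\mathsf{write}(\gamma)$, it makes a transition of $\Dd$ on $\gamma$, using counter $3$.
\item On $\mathsf{read}(\sigma)$, it does nothing more.
\item On $\mathsf{zero}_j$, it either does nothing more, or decrements counter $j$ and goes to $\top$.
\end{itemize}

Along a legal word, counters $1$ and $2$ hold the values of the counters of $\Mm$, so $\top$ cannot be reached. The runs of $\Bb$ on $h(x)$ thus correspond to the runs of $\Dd$ on $g(x)$, with each state of $\Dd$ repeated finitely often. Now (a) follows from \eqref{eq:red}.

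For (b), let $ue$ be a shortest illegal prefix, with $e\in E$. If $e$ does not leave the current state, or is an edge $\mathsf{dec}_j$ while counter $j$ is zero, then $\Bb$ has no run on $ue$ and rejects all its extensions. Otherwise $e$ is an edge $\mathsf{zero}_j$ while counter $j$ is positive. Then $\Bb$ can read $u$ using the idle run of $\Dd$ and go to $\top$ on $e$, so it accepts all extensions of $ue$.

\emph{The automaton $\Aa$.} It begins by choosing one of three tasks, each of which needs one counter. In task $0$ it runs $\Dd$ on the letters carried by the $\mathsf{write}$ edges and ignores all other edges. In task $j\in\{1,2\}$ it tracks the state of $\Mm$ and counter $j$, using zero tests. It accepts, by entering a sink, exactly when it meets an edge that does not leave the current state or whose requirement on counter $j$ fails.

On a legal $\om$-word only task $0$ can succeed, so \eqref{eq:red} gives (a). Every extension of an illegal prefix is accepted by task $1$ or task $2$, which gives (b).
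\end{proof}

\subsection{Iterated boundaries}

It remains to compare $L'$ with $L$. In this subsection all sets are arbitrary.

For $A\subseteq X^\om$ and a closed set $F\subseteq X^\om$, let
\[
\partial_AF=\overline{F\cap A}\cap\overline{F\setminus A}.
\]
This is the closed set of points at which the restriction of $\chi_A$ to $F$ is discontinuous. It increases with $F$. Define a decreasing sequence of closed sets, and its limit, by
\[
A^{(0)}=X^\om,\qquad A^{(n+1)}=\partial_AA^{(n)},\qquad A^{(\infty)}=\bigcap_nA^{(n)}.
\]
The \emph{rank} of $A$ is $\rk(A)=\sup\{n\in\N\mid A^{(n)}\neq\emptyset\}$, which may be $\infty$. Since $uX^\om$ is clopen, $(A_u)^{(n)}=(A^{(n)})_u$. Hence
\begin{equation}\label{eq:local}
\rk(A_u)\geq n\iff u\text{ has an extension in }A^{(n)}.
\end{equation}
By compactness, this also holds for $n=\infty$.

Finally, let $V_n(A)\subseteq\{0,1\}$ be the set of values of $\chi_A$ on $A^{(n)}$. If $\rk(A)>n$, then $V_n(A)=\{0,1\}$.

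\begin{lemma}\label{lem:compare}
Suppose that $A$ has finite rank $n$ and $V_n(A)\subseteq V_n(B)$. Then Player~2 has a winning strategy in $W(A,B)$. In particular, she has one whenever $\rk(A)<\rk(B)$.
\end{lemma}

\begin{proof}
We use induction on $n$. The restriction of $\chi_A$ to the non-empty compact set $A^{(n)}$ is continuous, so it depends only on the first $\ell$ letters, for some $\ell$. Player~2 skips until Player~1 has written $\ell$ letters. By hypothesis she can then choose $y\in B^{(n)}$ such that $\chi_B(y)=\chi_A(x)$ for all $x\in A^{(n)}$ beginning with those letters. She writes $y$, letter by letter, for as long as Player~1's word has an extension in $A^{(n)}$.

If this lasts forever, his $\om$-word lies in the closed set $A^{(n)}$, and she wins. Otherwise, let $u$ and $v\sqsubseteq y$ be the words written when it stops. By \eqref{eq:local}, $\rk(A_u)<n\leq\rk(B_v)$. She wins the remaining game $W(A_u,B_v)$ by the induction hypothesis.
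\end{proof}

\begin{lemma}\label{lem:regular}
Every set of finite rank is Wadge equivalent to a regular $\om$-language.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compare}, two sets with the same finite rank $n$ and the same $V_n$ are Wadge equivalent. It therefore suffices to find regular sets of rank $n$ realising the three possible values of $V_n$.

Write $|z|_1$ for the number of ones in $z\in\{0,1\}^\om$, and let
\[
R=\{z\mid\min(|z|_1,n)\text{ is even}\}.
\]
If $|z|_1<n$, then adding a one arbitrarily far to the right changes membership in $R$. If $|z|_1\geq n$, then $\chi_R$ is constant near $z$. Also, a word with exactly $m$ ones is isolated among those with at most $m$ ones. By induction, $R^{(k)}=\{z\mid |z|_1\leq n-k\}$ for $k\geq1$. So the regular sets $R$, $R^-$ and $0R\cup1R^-$ have rank $n$, and their sets $V_n$ are $\{1\}$, $\{0\}$ and $\{0,1\}$ respectively.
\end{proof}

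\begin{lemma}\label{lem:absorb}
Let $L\subseteq\Si^\om$ have infinite rank, let $h\colon\Si^\om\to E^\om$ be a continuous injection, and let $L'\subseteq E^\om$ satisfy (a) and (b) of Lemma~\ref{lem:sim}. Then $L'\equiv_W L$.
\end{lemma}

\begin{proof}
By (a), $L\leq_W L'$. By compactness, $h$ is a homeomorphism onto its closed image, so (a) also gives $\partial_{L'}h(F)=h(\partial_LF)$ for every closed $F$. Condition (b) says that $(L')^{(1)}\subseteq h(L^{(0)})$. Applying $\partial_{L'}$ repeatedly yields $(L')^{(n+1)}\subseteq h(L^{(n)})$ for all $n$. As $h$ is injective, we obtain
\begin{equation}\label{eq:kernel}
(L')^{(\infty)}\subseteq h(K),\qquad\text{where }K=L^{(\infty)}\neq\emptyset.
\end{equation}

We describe a winning strategy for Player~2 in $W(L',L)$. As long as Player~1's word $u$ has an extension in $h(K)$, she considers the words $x\in K$ with $u\sqsubseteq h(x)$. She writes their next letter if they all agree on it, and skips otherwise. Her word thus always has an extension in $K$.

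Suppose this lasts forever. Since $h(K)$ is closed, Player~1 writes $h(x)$ for some $x\in K$. Since $h^{-1}$ is continuous, Player~2 writes all of $x$, and she wins by (a).

Otherwise, let $u$ and $v$ be the words written when $u$ first has no extension in $h(K)$. By \eqref{eq:local} and \eqref{eq:kernel}, $L'_u$ has finite rank while $L_v$ has infinite rank. She wins the remaining game by Lemma~\ref{lem:compare}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $L$ be $\Si^1_1$. If its rank is finite, Lemma~\ref{lem:regular} gives a Wadge equivalent regular $\om$-language, which lies in both $\BCL{3}$ and $\CL{1}$. If its rank is infinite, Lemmas~\ref{lem:sim} and~\ref{lem:absorb} give $L\equiv_W\lang(\Bb)\equiv_W\lang(\Aa)$. The second assertion follows because each class listed is contained in $\Si^1_1$ and contains $\BCL{3}$ or $\CL{1}$.
\end{proof}

Wadge equivalent sets belong to the same Borel classes and are complete for the same classes. So the Borel hierarchies of the classes in Theorem~\ref{thm:main} also coincide, and the known facts about $\Si^1_1$ sets \cite{Mos80,KMS89} carry over.

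\begin{corollary}
The class $\BCL{3}$ contains $\mathbf{\Si}^0_\alpha$-complete and $\mathbf{\Pi}^0_\alpha$-complete sets for every recursive ordinal $\alpha\geq1$. The supremum of the ranks of its Borel members in the Borel hierarchy is the ordinal $\gamma^1_2$ of \cite{KMS89}.
\end{corollary}

\section{High undecidability of equivalence and inclusion}\label{sec:undec}

The construction also gives the following result, proved for four counters in \cite{FS21}.

\begin{theorem}
Equivalence and inclusion are $\Pi^1_2$-complete for real-time B\"uchi automata with three blind counters.
\end{theorem}

\begin{proof}
Both problems are $\Pi^1_2$ because the languages are uniformly $\Si^1_1$. For hardness we reduce from the question whether the $\om$-language $L$ of a B\"uchi Turing machine is $\Si^\om$, which is $\Pi^1_2$-complete \cite{CC89}. The automaton $\Bb$ of Lemma~\ref{lem:sim} is computable from the machine. Let $\Bb'$ be $\Bb$ with all states accepting. It accepts every legal $\om$-word, by the idle run of $\Dd$, and agrees with $\Bb$ on all other $\om$-words. Hence each of $\lang(\Bb')=\lang(\Bb)$ and $\lang(\Bb')\subseteq\lang(\Bb)$ is equivalent to $L=\Si^\om$.
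\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have shown that three blind counters realise every Wadge degree of an effective analytic set. Two of them check a deterministic computation, and the third searches for a descending sequence.

The choice between finite and infinite rank is not effective, and some such step is unavoidable. Indeed, only empty sets are Wadge equivalent to the empty set, and emptiness is decidable for blind counter B\"uchi automata \cite{Hab97} but not for Turing machines.

Our argument does not decide whether one or two blind counters suffice for Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\small

\bibitem{CC89} J.~Castro and F.~Cucker. Nondeterministic $\om$-computations and the analytical hierarchy. \emph{Z. Math. Logik Grundlag. Math.} 35 (1989), 333--342.

\bibitem{CG78} R.~S.~Cohen and A.~Y.~Gold. $\om$-computations on Turing machines. \emph{Theoret. Comput. Sci.} 6 (1978), 1--23.

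\bibitem{Dup01} J.~Duparc. Wadge hierarchy and Veblen hierarchy, Part~I: Borel sets of finite rank. \emph{J. Symbolic Logic} 66 (2001), 56--86.

\bibitem{Fin06} O.~Finkel. Borel ranks and Wadge degrees of context free $\om$-languages. \emph{Math. Structures Comput. Sci.} 16 (2006), 813--840. arXiv:0712.1359.

\bibitem{Fin13} O.~Finkel. The determinacy of context-free games. \emph{J. Symbolic Logic} 78 (2013), 1115--1134.

\bibitem{Fin20} O.~Finkel. On the high complexity of Petri nets $\om$-languages. In \emph{Petri Nets 2020}, Springer, 2020. See also \emph{Wadge degrees of $\om$-languages of Petri nets}, arXiv:1712.07945.

\bibitem{FS21} O.~Finkel and M.~Skrzypczak. On the expressive power of non-deterministic and unambiguous Petri nets over infinite words. \emph{Fund. Inform.} 183 (2021), 243--291. arXiv:2107.04025.

\bibitem{Hab97} P.~Habermehl. On the complexity of the linear-time $\mu$-calculus for Petri nets. In \emph{Application and Theory of Petri Nets 1997}, Springer, 1997.

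\bibitem{HU79} J.~E.~Hopcroft and J.~D.~Ullman. \emph{Introduction to Automata Theory, Languages, and Computation}. Addison-Wesley, 1979.

\bibitem{Jan95} P.~Jan\v{c}ar. Undecidability of bisimilarity for Petri nets and some related problems. \emph{Theoret. Comput. Sci.} 148 (1995), 281--301.

\bibitem{KMS89} A.~S.~Kechris, D.~Marker and R.~L.~Sami. $\Pi^1_1$ Borel sets. \emph{J. Symbolic Logic} 54 (1989), 915--920.

\bibitem{Min61} M.~L.~Minsky. Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines. \emph{Ann. of Math.} 74 (1961), 437--455.

\bibitem{Mos80} Y.~N.~Moschovakis. \emph{Descriptive Set Theory}. North-Holland, 1980.

\bibitem{Sel98} V.~Selivanov. Fine hierarchy of regular $\om$-languages. \emph{Theoret. Comput. Sci.} 191 (1998), 37--59.

\bibitem{Skr18} M.~Skrzypczak. B\"uchi VASS recognise $\mathbf{\Si}^1_1$-complete $\om$-languages. In \emph{Reachability Problems 2018}, Springer, 2018. arXiv:1708.09658.

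\bibitem{Sta97} L.~Staiger. $\om$-languages. In \emph{Handbook of Formal Languages}, vol.~3, Springer, 1997.

\bibitem{Val83} R.~Valk. Infinite behaviour of Petri nets. \emph{Theoret. Comput. Sci.} 25 (1983), 311--341.

\bibitem{Wad83} W.~W.~Wadge. \emph{Reducibility and Determinateness on the Baire Space}. PhD thesis, University of California, Berkeley, 1983.

\bibitem{Wag79} K.~Wagner. On $\om$-regular sets. \emph{Inform. and Control} 43 (1979), 123--177.

\end{thebibliography}

\end{document}
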